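\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}

\begin{document}

\title[A short proof of the vorticity bounds]{A Short Proof of the A Priori
Vorticity Bounds for Axis Symmetric Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke and Zhang bounded the vorticity of an axis symmetric Navier-Stokes flow
by negative powers of the distance $r$ to the axis. We prove their theorem
with one energy estimate and one use of the heat kernel, and with no
iteration. The proof gives the power $r^{-5}$ for all three components and
does not need their hypothesis on the initial swirl.
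\end{abstract}

\maketitle

\section{Introduction}

The velocity $v$ and pressure $p$ of a viscous incompressible fluid in
$\reals^3$ obey
\[
\partial_tv+(v\cdot\nabla)v+\nabla p=\Delta v,\qquad \Div v=0 .
\]
Let $r,\theta,z$ be cylindrical coordinates, with orthonormal frame
\[
e_r=\Big(\frac{x_1}r,\frac{x_2}r,0\Big),\qquad
e_\theta=\Big(-\frac{x_2}r,\frac{x_1}r,0\Big),\qquad e_z=(0,0,1).
\]
A solution $v=v_re_r+v_\theta e_\theta+v_ze_z$ is axis symmetric if
$v_r,v_\theta,v_z$ do not depend on $\theta$. Its vorticity is
$\omega=\Curl v=\omega_re_r+\omega_\theta e_\theta+\omega_ze_z$. As in
\cite{BZ}, a solution on $(-T,0)$ with initial data $v_0\in L^2(\reals^3)$ is
understood to satisfy the energy inequality
\begin{equation}\label{energy}
\int_{\reals^3}|v(x,t)|^2dx+2\int_{-T}^t\int_{\reals^3}|\nabla v|^2dxds
\le E:=\|v_0\|_{L^2(\reals^3)}^2 .
\end{equation}

When $v_\theta=0$, global regularity goes back to O. A. Ladyzhenskaya \cite{L}
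and M. R. Ukhovskii \& V. I. Yudovich \cite{UY}. For flows with swirl,
C.-C. Chen, R. M. Strain, T.-P. Tsai, \& H.-T. Yau \cite{CSTY} and G. Koch,
N. Nadirashvili, G. Seregin, \& V. \v{S}ver\'ak \cite{KNSS} showed that a bound
$|v|\le C/r$ prevents blow-up. In the other direction, J. Burke \& Q. S. Zhang
\cite{BZ} proved the a priori bounds $|\omega_\theta|\le Cr^{-5}$ and
$|\omega_r|+|\omega_z|\le Cr^{-10}$ when $rv_{0,\theta}$ is bounded. They use
the maximum principle for $rv_\theta$, a Moser iteration for
$\omega_\theta/r$, $L^q$ div-curl estimates, and a second Moser iteration for
the pair $(\omega_r,\omega_z)$. Z. Lei, E. A. Navas, \& Q. S. Zhang \cite{LNZ}
ran the iteration with two dimensional Sobolev inequalities and an estimate
for the stream function. They reached
$|\omega_\theta|\le Cr^{-7/2}|\ln r|$ and $|v|\le Cr^{-2}|\ln r|^{1/2}$.
Building on this, Z. Zhang \& C. Tong \cite{ZT} obtained
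$|\omega_r|+|\omega_z|\le Cr^{-17/2}|\ln r|$; see also the thesis \cite{N}.

Our aim is a short proof of the theorem of \cite{BZ}, and we do not try to
match the powers in \cite{LNZ}. We bound the $L^4$ norm of $v$ away from the
axis by an energy estimate, and then show that this norm controls the whole
vorticity vector. The closest earlier argument is that of G. Seregin \&
W. Zaj\c{a}czkowski \cite[Section 4]{SZ}. They bound $v$ and $\nabla v$ off the
axis by an unspecified function of local norms of $v$ and $p$, using energy
estimates for $\omega_\theta/r$ and $(rv_\theta)^2$ followed by
$\varepsilon$-regularity theory. We work with the same two quantities. Their
estimates are closed by Gronwall's lemma, at an exponential cost. We treat the
drift so that a plain integration in time suffices, and this is why we get a
power of $r$. In the second half we combine the heat kernel representation of
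the vorticity, as in J. Serrin \cite{Se}, with a way of choosing a maximum
point that is familiar from harmonic maps (see R. Schoen \cite{Sch}).

Here is the result. It contains Theorem 1.1 of \cite{BZ}.

\begin{theorem}\label{main}
Let $v$ be a smooth, axis symmetric solution of the Navier-Stokes equations in
$\reals^3\times(-T,0)$ with initial data $v_0\in L^2(\reals^3)$. There is an
absolute constant $c$ such that, whenever $r=\sqrt{x_1^2+x_2^2}>0$ and
$-T<t<0$,
\begin{equation}\label{bound}
|\omega(x,t)|\le c\Big(1+\frac{r^2}{t+T}\Big)\frac{(r+E)^3}{r^5}.
\end{equation}
In particular, if $0<R\le1$ and $R^2<T$, then on
\[
P_{2,3,R}=\{(x,t):\ 2R<r<3R,\ |x_3|<3R,\ -R^2<t<0\}
\]
we have, with $B_1=B_2=c\,(1-R^2/T)^{-1}(1+E)^3$,
\begin{itemize}
\item[(i)] $|\omega_\theta(x,t)|\le B_1r^{-5}$;
\item[(ii)] $|\omega_r(x,t)|+|\omega_z(x,t)|\le B_2r^{-10}$.
\end{itemize}
If $v$ is smooth up to $t=-T$, then (i) and (ii) hold for all
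$0<R\le\min\{1,\sqrt T\}$ with $B_1=B_2=c(1+N^2)(1+E)^3$, where
$N=\max_{|x|\le8}|\nabla v_0|$.
\end{theorem}

Throughout, $c$ is a positive absolute constant that may change from line to
line. We write $B(x,\rho)$ for the closed ball, and
$Q(X,\rho)=B(x,\rho)\times[t-\rho^2,t]$ for the parabolic cylinder at
$X=(x,t)$. Most of the work takes place on the two rings
\[
S=\{1\le r\le5,\ |z|\le2\},\qquad S'=\{2\le r\le4,\ |z|\le1\}
\]
in $\reals^3$, and $\|\cdot\|$ without a subscript is the norm of $L^2(S)$.

\begin{remark}\label{local}
For $R^2\le T/2$ the constants can be taken to depend on $E$ alone. In this
range the proof also gives the local constants
$B_1=B_2=c(R+A_R)^2(R+D_R)$, where
\[
A_R=\sup_{-2R^2<t<0}\int_{B(0,8R)}|v|^2dx,\qquad
D_R=\int_{-2R^2}^0\int_{B(0,8R)}|\nabla v|^2dxdt .
\]
By \eqref{energy} these $B_1,B_2$ tend to $0$ with $R$, like those in
\cite{BZ}.
\end{remark}

\begin{remark}
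If $R^2=T$, then $P_{2,3,R}$ reaches the initial time, and (i), (ii) force
$\Curl v_0$ to be bounded on its base. This does not follow from
$v_0\in L^2$ and $rv_{0,\theta}\in L^\infty$. So in this case some regularity
at $t=-T$ is needed, both here and in \cite{BZ}.
\end{remark}

The sections that follow are:\\
Section 2: Preliminaries\\
Section 3: A priori bound for $v$ in $L^4$\\
Section 4: A priori bounds for $\omega_\theta$, $\omega_r$ and $\omega_z$.

\section{Preliminaries}

Taking the curl of the Navier-Stokes equations gives
\begin{equation}\label{vort}
\partial_t\omega-\Delta\omega=\Curl(v\times\omega).
\end{equation}
For an axis symmetric solution, set
\[
b=v_re_r+v_ze_z,\qquad \Gamma=rv_\theta,\qquad
\Omega=\frac{\omega_\theta}r,\qquad
L_\pm=\partial_t+b\cdot\nabla-\Delta\pm\frac2r\partial_r .
\]
Then $\Div b=0$ and $\Curl b=r\Omega e_\theta$. The $e_\theta$ components of
the momentum equation and of \eqref{vort} are the classical equations
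\begin{equation}\label{GO}
L_+\Gamma=0,\qquad L_-\Omega=\partial_z\big(\Gamma^2/r^4\big).
\end{equation}
Since
$|\nabla v|^2=|\nabla v_r|^2+|\nabla v_\theta|^2+|\nabla v_z|^2
+(v_r^2+v_\theta^2)/r^2$, we have
\begin{equation}\label{pointwise}
|\Omega|+|\Gamma|+|\nabla\Gamma|\le c|\nabla v|
\quad\text{and}\quad |v_\theta|\le|\Gamma|\le5|v|\qquad\text{on }S.
\end{equation}

Fix a smooth cut-off function $\phi=\phi(r,z)$ supported in the interior of
$S$, with $0\le\phi\le1$ and $\phi=1$ on $S'$. We need a form of
Ladyzhenskaya's inequality: for every smooth $f=f(r,z)$,
\begin{equation}\label{lady}
\|\zeta f^2\|\le c\|f\|\big(\|\zeta\nabla f\|+\|f\|\big),
\qquad \text{where }\zeta=\phi\text{ or }\zeta=1 .
\end{equation}
Indeed, $r\,drdz$ is comparable to $drdz$ on the rectangle
$[1,5]\times[-2,2]$. So the planar Sobolev embedding $W^{1,1}\subset L^2$
gives $\|h\|\le c\int_S(|\nabla h|+|h|)dx$ for $h=h(r,z)$. Take
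$h=\zeta f^2$ and apply the Cauchy-Schwarz inequality.

Finally, if $v$ is a solution and $k>0$, then so is $kv(kx,k^2t)$, and its
vorticity is $k^2\omega(kx,k^2t)$. This scaling preserves axis symmetry, as do
translations in $z$ and $t$.

\section{A priori bound for $v$ in $L^4$}

\begin{proposition}\label{L4}
Let $v$ be a smooth, axis symmetric solution on $S\times(0,\tau]$ for which
\[
A=\sup_{0<t\le\tau}\|v(t)\|^2,\qquad D=\int_0^\tau\|\nabla v(t)\|^2dt
\]
are finite. Then, for $0<t\le\tau$,
\begin{equation}\label{L4bound}
\int_{S'}|v(x,t)|^4dx\le c\Big(1+\frac1t\Big)(1+A)^2(1+D).
\end{equation}
\end{proposition}

\begin{proof}
The plan is:\\
Step 1: Derive one energy estimate, valid for both $\Omega$ and $\Gamma^2$.\\
Step 2: Integrate it in time.\\
Step 3: Recover $v$ from $\Omega$ and $\Gamma$.

\medskip
\textbf{Step 1:} By \eqref{GO}, $L_+(\Gamma^2)=-2|\nabla\Gamma|^2\le0$. Hence
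each of the pairs
\[
(f,g)=(\Omega,\ \Gamma^2/r^4),\qquad (f,g)=(\Gamma^2,\ 0)
\]
satisfies $fL_\pm f\le f\partial_zg$ for one choice of sign. Multiply by
$\phi^2$ and integrate by parts, using $\Div b=0$:
\begin{align*}
\frac12\frac d{dt}\|\phi f\|^2+\|\phi\nabla f\|^2
&\le\int_S(b\cdot\nabla\phi)\,\phi f^2dx
-2\int_S\phi f\,\nabla f\cdot\Big(\nabla\phi\pm\frac\phi re_r\Big)dx\\
&\qquad-\int_Sg\,\partial_z(\phi^2f)\,dx\\
&=:T_1+T_2+T_3 .
\end{align*}
Put $F=\|\phi\nabla f\|+\|f\|$. The Cauchy-Schwarz inequality and
\eqref{lady} give
\[
|T_1|\le c\|b\|\,\|\phi f^2\|\le c\sqrt A\,\|f\|F,\qquad
|T_2|\le c\|f\|F,\qquad |T_3|\le c\|g\|F .
\]
The sum is at most $\frac12F^2+c(1+A)\|f\|^2+c\|g\|^2$, and
$\frac12F^2\le\|\phi\nabla f\|^2+\|f\|^2$. Therefore
\begin{equation}\label{diff}
\frac d{dt}\|\phi f\|^2\le c(1+A)\|f\|^2+c\|g\|^2 .
\end{equation}

\medskip
\textbf{Step 2:} The right side of \eqref{diff} is already integrable in time.
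Indeed, \eqref{pointwise}, together with \eqref{lady} for $f=\Gamma$ and
$\zeta=1$, gives
\[
\|\Omega\|^2\le c\|\nabla v\|^2,\qquad
\|\Gamma^2/r^4\|^2\le\|\Gamma^2\|^2\le cA\|\nabla v\|^2 .
\]
So $Y(t)=A\|\phi\Omega\|^2+\|\phi\Gamma^2\|^2$ satisfies
\begin{equation}\label{Y}
Y\le cA\|\nabla v\|^2,\qquad Y'\le cA(1+A)\|\nabla v\|^2 .
\end{equation}
By the second inequality,
\begin{equation}\label{Yst}
Y(t)\le Y(s)+cA(1+A)D\qquad\text{for }0<s<t .
\end{equation}
Average over $s\in(0,t)$ and use the first inequality to get
\begin{equation}\label{Ybound}
Y(t)\le cA\Big(\frac1t+1+A\Big)D .
\end{equation}

\medskip
\textbf{Step 3:} The field $\phi b$ has compact support, so integration by
parts gives
\[
\|\nabla(\phi b)\|^2=\|\Curl(\phi b)\|^2+\|\Div(\phi b)\|^2 .
\]
As $\Curl b=r\Omega e_\theta$ and $\Div b=0$, it follows that
$\|\phi\nabla b\|^2\le c(\|\phi\Omega\|^2+A)$. Now apply \eqref{lady} to $v_r$
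and $v_z$, whose gradients are bounded by $|\nabla b|$:
\begin{align*}
\int_{S'}|v|^4dx
&\le3\big(\|\phi v_r^2\|^2+\|\phi v_z^2\|^2+\|\phi\Gamma^2\|^2\big)\\
&\le cA\big(\|\phi\Omega\|^2+A\big)+3\|\phi\Gamma^2\|^2\le c(Y+A^2).
\end{align*}
With \eqref{Ybound}, this yields \eqref{L4bound}.
\end{proof}

\section{A priori bounds for $\omega_\theta$, $\omega_r$ and $\omega_z$}

D. Chae \& J. Lee \cite{CL} gave regularity criteria in terms of
$L^q(drdz)$ norms of the velocity. The next proposition is a local,
quantitative statement of the same kind.

\begin{proposition}\label{sup}
Let $X_0=(x_0,t_0)$ and $\delta>0$ be such that $B(x_0,\delta)\subset S'$. If
$v$ is a smooth, axis symmetric solution on $S'\times[t_0-\delta^2,t_0]$, then
\[
|\omega(X_0)|\le\frac4{\delta^2}+cK,\qquad\text{where }
K=\max_{t_0-\delta^2\le t\le t_0}\int_{S'}|v(x,t)|^4dx .
\]
\end{proposition}

\begin{proof}
We may assume $\delta^2|\omega(X_0)|>4$. The plan is:\\
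Step 1: Magnify the flow at a point where $|\omega|$ is nearly maximal.\\
Step 2: Show that the magnified velocity is not small in $L^4$.\\
Step 3: Gain a power of the length scale from the symmetry.

\medskip
\textbf{Step 1:} Let $m(\sigma)=\max_{Q(X_0,\sigma)}|\omega|$, and fix
$\sigma\in[0,\delta]$ that maximizes the continuous function
$(\delta-\sigma)^2m(\sigma)$. Choose $X_1=(x_1,t_1)\in Q(X_0,\sigma)$ and
$\rho>0$ with
\[
|\omega(X_1)|=m(\sigma)=\rho^{-2}.
\]
Since $(\delta-\sigma)^2\rho^{-2}\ge\delta^2m(0)>4$, we have
$\rho<(\delta-\sigma)/2$. Hence
$Q(X_1,\rho)\subset Q(X_0,\sigma+\rho)\subset Q(X_0,\delta)$, and by the
choice of $\sigma$,
\[
m(\sigma+\rho)\le\frac{(\delta-\sigma)^2}{(\delta-\sigma-\rho)^2}\,m(\sigma)
\le4\rho^{-2}.
\]
Thus the solution $u(y,s)=\rho v(x_1+\rho y,t_1+\rho^2s)$ has vorticity
$w=\Curl u$ with
\[
|w(0,0)|=1,\qquad |w|\le4\ \text{ on }B(0,1)\times[-1,0].
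\]

\medskip
\textbf{Step 2:} For $s<0$ let
$G(y,s)=(4\pi|s|)^{-3/2}e^{-|y|^2/(4|s|)}$, so that $(\partial_s+\Delta)G=0$.
Fix a smooth function $\chi$ with compact support in $\{|y|<1,\ |s|<1\}$, such
that $0\le\chi\le1$ and $\chi=1$ near $(0,0)$. Put $\Phi=\chi G$ and
$H=(\partial_s+\Delta)\Phi$. The function $H$ vanishes near the pole of $G$,
so $|\nabla H|\le c$. By scaling, the $L^{4/3}(\reals^3)$ norms of $G$ and
$\nabla G$ are constant multiples of $|s|^{-3/8}$ and $|s|^{-7/8}$. Hence
$\|\nabla\Phi(s)\|_{L^{4/3}}\le c|s|^{-7/8}$.

Equation \eqref{vort} for $w$ and integration by parts give
\begin{align*}
\frac d{ds}\int\Phi w\,dy
&=\int\big(H\Curl u+\Phi\Curl(u\times w)\big)dy\\
&=-\int\big(\nabla H\times u+\nabla\Phi\times(u\times w)\big)dy .
\end{align*}
The integral $\int\Phi w\,dy$ is zero at $s=-1$ and tends to $w(0,0)$ as
$s\uparrow0$. By H\"older's inequality and $|w|\le4$,
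\begin{equation}\label{lower}
1\le c\int_{-1}^0\big(1+|s|^{-7/8}\big)\|u(s)\|_{L^4(B(0,1))}\,ds
\le c\max_{-1\le s\le0}\|u(s)\|_{L^4(B(0,1))}.
\end{equation}

\medskip
\textbf{Step 3:} The ball $B(x_1,\rho)$ lies in $S'$, and its center is at
distance at least $2$ from the axis. So on this ball $\theta$ ranges over an
arc of length at most $2\arcsin(\rho/2)\le\pi\rho/2$. Since $|v|$ does not
depend on $\theta$, for $-1\le s\le0$ we have
\[
\int_{B(0,1)}|u(y,s)|^4dy
=\rho\int_{B(x_1,\rho)}|v(x,t_1+\rho^2s)|^4dx\le\frac{\rho^2}4K .
\]
Now \eqref{lower} gives $1\le c\rho^2K$, and so
$|\omega(X_0)|\le m(\sigma)=\rho^{-2}\le cK$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}

\medskip
\textbf{Re-scaling:} Fix $(x,t)$ with $r>0$. Let $k=r/3$ and
$0<\tau\le(t+T)/k^2$. Then
\[
\widetilde v(y,s)=kv\big(ky+x_3e_z,\ t+k^2(s-\tau)\big)
\]
is a smooth, axis symmetric solution for $0<s\le\tau$. The point $(x,t)$
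corresponds to $X_0=(x_0,\tau)$, where $x_0$ lies on the circle
$\{r=3,\ z=0\}$, so $B(x_0,1)\subset S'$. For $\widetilde v$, the quantities in
Proposition \ref{L4} are
\begin{equation}\label{AD}
A=\frac1k\sup_{t-k^2\tau<t'\le t}\int_{kS+x_3e_z}|v(\cdot,t')|^2,\qquad
D=\frac1k\int_{t-k^2\tau}^t\int_{kS+x_3e_z}|\nabla v|^2 .
\end{equation}
Both are at most $E/k$ by \eqref{energy}. Apply Proposition \ref{sup} to
$\widetilde v$ with $\delta^2=\min\{1,\tau/2\}$. Only times $s\ge\tau/2$ enter
$K$, so \eqref{L4bound} gives
\begin{equation}\label{final}
k^2|\omega(x,t)|=|\widetilde\omega(X_0)|
\le c\Big(1+\frac1\tau\Big)(1+A)^2(1+D).
\end{equation}
The choice $\tau=(t+T)/k^2$ proves \eqref{bound}.

On $P_{2,3,R}$ we have $r<3$, hence $r^{-5}\le3^5r^{-10}$. We also have
$1+r^2/(t+T)\le9(1-R^2/T)^{-1}$ there. So (i) and (ii) follow from
\eqref{bound}. If $R^2\le T/2$ we may instead take $\tau=1$, because $k<R$.
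Then \eqref{AD} gives $A\le A_R/k$ and $D\le D_R/k$, and \eqref{final} yields
the constants of Remark \ref{local}.

\medskip
\textbf{Solutions smooth up to the initial time:} Let $(x,t)\in P_{2,3,R}$ and
$\tau=(t+T)/k^2$. Since $k<1$ and $kS+x_3e_z\subset B(0,8)$, we have
$|\nabla\widetilde v|\le N$ and $|\widetilde\omega|\le2N$ on $S\times\{0\}$.
Take $s=0$ in \eqref{Yst} instead of averaging. As $Y(0)\le cAN^2$ by
\eqref{Y}, we obtain \eqref{L4bound} with $N^2$ in place of $1/t$.

Next, follow the proof of Proposition \ref{sup} for $\widetilde v$ with
$\delta=1$, keeping only the part of each cylinder where time is nonnegative.
We may assume $|\widetilde\omega(X_0)|>4+4N$. Then $\rho^{-2}>4N$, so $t_1>0$.
Steps 1 and 3 are unchanged. If $t_1<\rho^2$, the integration in Step 2 starts
at $s=-t_1/\rho^2$. At that time
$|\int\Phi w\,dy|\le2N\rho^2\le\frac12$, because $0\le\Phi\le G$. So
\eqref{lower} holds with $\frac12$ on the left, and again
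$|\widetilde\omega(X_0)|\le cK$. Thus \eqref{final} holds with $N^2$ in place
of $1/\tau$, which gives the last assertion of the theorem. \qed

\end{document}
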